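# The C-Parameter Sudakov Shoulder Beyond Leading Power: Planar Four-Jet Events and Their NNLL Resummation

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing resummations of the C-parameter shoulder describe radiation around the symmetric three-jet event and leave the remainder to fixed order. We show that this remainder is itself singular. With $c=\frac83(C-\frac34)$, the first power correction scales as $\sqrt c$ and comes from four hard jets lying almost in a plane. We derive its factorization theorem in soft-collinear effective theory and resum it at NNLL with full four-jet color evolution. The required one-loop jet and soft functions and the two-loop jet anomalous dimension are obtained in closed form. At order $\alpha_s^2$ the coefficient of $\sqrt c$ is a two-dimensional integral, and we prove that its $n_f$ part is strictly positive. After this term is included, the singular terms left over are of order $c\ln^k c$.

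## 1 Introduction

Event shapes in $e^+e^-$ annihilation are among the most precisely calculated observables in QCD. Their perturbative expansions fail in the two-jet limit, and they can also fail at interior points where a fixed number of partons runs out of phase space. The standard example is the C-parameter at $C=3/4$.

### 1.1 Historical context: the shoulder at leading power

Catani and Webber [1] showed that the leading-order step at $C=3/4$ generates divergent logarithms above it, and they resummed the double logarithms. Soft-collinear effective theory (SCET) was applied to the thrust and heavy jet mass shoulders in Refs. [2,3]. Schwartz [4] then factorized the C-parameter shoulder and resummed it at NLL.

The most accurate result so far is that of Aglietti, Ferrera, Ju and Miao [5]. They reach NNLL, match to NNLO, and enforce continuity with two hard coefficients. Closely related ingredients appear in the near-planar D-parameter, resummed at NLL in Ref. [6] and at NNLL, including gluon spin correlations, in Ref. [7].

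### 1.2 Beyond leading power

Refs. [4,5] expand about the symmetric three-jet event. The remainder is fitted with a rational function of $c$ in Ref. [4] and treated as regular in Ref. [5].

However, every planar event whose momentum tensor is isotropic in the plane has $C=3/4$, whatever the number of jets. Lifting $n$ jets out of the plane involves $n-3$ coordinates, and $C$ is quadratic in them. These events therefore contribute at order $\alpha_s^{n-2}c^{(n-3)/2}$. For $n=4$ this gives a cusp of infinite slope, with its own Sudakov logarithms.

### 1.3 Summary of results

At each order in $\alpha_s$ we find

$$
\frac1{\sigma_0}\frac{d\sigma}{dC}=F(c)-\theta(c)\Big[G_3(c)+G_4(c)+\mathcal O(c\ln^kc)\Big],\tag{1}
$$

where $F$ is smooth across the shoulder. The term $G_3$ is the known leading power, and $G_4\sim\alpha_s^2\sqrt c$ is new. Our results are:

1. **Factorization and NNLL resummation of $G_4$**, Eqs. (12) and (19).
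2. **The $\sqrt c$ term at NLO**, Eq. (11), with a proof that its $n_f$ part is positive.
3. **The two-loop jet anomalous dimension in closed form**, Eq. (18).
4. **The $\sqrt c\,\ln^2c$ and $\sqrt c\,\ln c$ terms at NNLO**, Eq. (22).

The NLO square root is derived directly from four-parton phase space. The all-order statements rest on the usual SCET mode analysis. We have not evaluated the four-jet integrals numerically.

Section 2 treats the kinematics and Section 3 the factorization. Section 4 collects the ingredients and Section 5 performs the resummation. The longer calculations are in the appendices.

## 2 C-Parameter Kinematics and the Shoulder

### 2.1 Definition

For massless particles with directions $\mathbf n_a$ and energy fractions $w_a=E_a/Q$, let $\Theta^{ij}=\sum_aw_an_a^in_a^j$, with eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$. Then $C=\frac32(1-\mathrm{tr}\,\Theta^2)$.

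The event plane is orthogonal to the last eigenvector. With axes $x,y$ in this plane, define

$$
v=4\lambda_3,\qquad \Delta=\sum_aw_a(n_a^x+in_a^y)^2,\qquad|\Delta|=\lambda_1-\lambda_2 .
$$

Using $\sum_i\lambda_i=1$ gives the exact relation

$$
c=v-\tfrac38v^2-2|\Delta|^2 .\tag{2}
$$

### 2.2 Critical points

We first find all stationary points of $C$ on $n$-jet phase space. The argument resembles the characterization of tight frames in Ref. [8]. Introduce multipliers $\kappa$, $\mathbf b$ and $\nu_a$ for the constraints $\sum w_a=1$, $\sum w_a\mathbf n_a=0$ and $\mathbf n_a^2=1$. Stationarity requires

$$
\Theta\mathbf n_a=\nu_a\mathbf n_a+\tfrac12\mathbf b,\qquad \nu_a=\kappa+\tfrac12\mathbf b\cdot\mathbf n_a .
$$

The symmetry of $\Theta$ then gives $(\nu_a-\nu_b)(1-\mathbf n_a\cdot\mathbf n_b)=0$, so all $\nu_a$ are equal. Summing the first equation with weights $w_a$ gives $\mathbf b=0$. Hence $\Theta$ is proportional to the projector on the span of the momenta.

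The critical values are therefore $C=0,\frac34,1$ for every $n$. The critical set at $C=3/4$ is exactly $v=\Delta=0$.

### 2.3 Reduction to a cumulant

Away from critical points $C$ is a regular coordinate on each jet phase space. Real and virtual singularities then cancel at fixed $C$ and leave a smooth distribution [1].

Near the critical set, $\Delta$ is a regular coordinate. Otherwise some nonzero trigonometric polynomial of degree two would have a double zero at every jet direction, which is impossible for three or more directions.

The density $\rho(v,y)$ in $v$ and $y=2|\Delta|^2$ is thus smooth in $y$, by rotational invariance. Extend it smoothly to $y<0$ and write $u=v-\frac38v^2$. Eq. (2) gives

$$
\frac1{\sigma_0}\frac{d\sigma}{dC}=\frac83\int dv\,\rho(v,u-c)\,\theta(u-c).
$$

Without the step function the integral is a smooth function $F(c)$, and for $c<0$ the step function has no effect. For $c>0$ it removes the range $v<c+\mathcal O(c^2)$, where $y=\mathcal O(c)$. Up to $\mathcal O(c\ln^kc)$, the part removed is

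$$
G(c)=\frac83\int_0^c\!dv\,\rho(v,0)=\frac{4\pi}3\int\frac{d\sigma}{\sigma_0}\,\delta^2(\Delta)\,\theta(c-v).\tag{3}
$$

The constant $F(0)$ is the fixed-order distribution at $C=\frac34^-$. This accounts for the continuity built into Ref. [5].

### 2.4 Phase space near the plane

Write the orientation-averaged tree matrix element, including symmetry factors, as $|\mathcal M_n|^2=|\mathcal M_2|^2(8\pi\alpha_s/Q^2)^{n-2}T_n$. Then

$$
\frac{d\sigma_n}{\sigma_0}=\Big(\frac{\alpha_s}{2\pi}\Big)^{n-2}\frac{T_n}{2\pi^{n-1}}\prod_aw_a\,dw_a\,d\Omega_a\;\delta\Big(1-\sum w_a\Big)\,\delta^3\Big(\sum w_a\mathbf n_a\Big).\tag{4}
$$

Let $\psi_a$ be the out-of-plane component of $\mathbf n_a$ and $\phi_a$ its azimuth. Fixing the normal to the plane inserts

$$
2\pi(\lambda_1-\lambda_3)(\lambda_2-\lambda_3)\,\delta^2\Big(\sum w_a\psi_a\mathbf n_{a\parallel}\Big),
$$

whose prefactor is $\pi/2$ on the critical set.

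Set $\xi_a=\sqrt{w_a}\,\psi_a$, so that $v=4|\xi|^2$. The vector $\xi$ must be orthogonal to $\sqrt{w_a}$, $\sqrt{w_a}\cos\phi_a$ and $\sqrt{w_a}\sin\phi_a$. These three vectors are mutually orthogonal with norms $1,1/\sqrt2,1/\sqrt2$, which gives a Jacobian of 2. Integrating the other $n-3$ components over the ball $v<c$, we obtain

$$
G_n^{\rm tree}=\Big(\frac{\alpha_s}{2\pi}\Big)^{n-2}\frac23\,\frac{(c/4\pi)^p}{\Gamma(1+p)}\int d\mu_n\,T_n,\qquad p=\frac{n-3}2,\tag{5}
$$

$$
d\mu_n=\prod_a\sqrt{w_a}\,dw_a\,d\phi_a\;\delta\Big(1-\sum w_a\Big)\delta^2\Big(\sum w_ae^{i\phi_a}\Big)\delta^2\Big(\sum w_ae^{2i\phi_a}\Big).\tag{6}
$$

For $n=3$, $\int d\mu_3=16\pi/(27\sqrt3)$ and $T_3=8C_F$. Eq. (5) then reproduces the known step height $A(3/4)=256\sqrt3\,\pi C_F/243$.

### 2.5 Planar four-jet events

For $n=4$, take $\phi_{3,4}=\pm\alpha$ and $\phi_{1,2}=\pi+\chi\pm\beta$ with $|\alpha|,|\beta|<\pi/2$, and define

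$$
P=4\cos^2\alpha-1,\qquad R=4\cos^2\beta-1,\qquad\Omega=3P+3R+2PR .\tag{7}
$$

The five constraints in Eq. (6) are linear in the four $w_a$. Integrating over the $w_a$ leaves a delta function of the determinant

$$
\big|\det(\cos\phi_a,\sin\phi_a,\cos2\phi_a,\sin2\phi_a)\big|=2\,\big|\Omega\sin\alpha\sin\beta\,(\cos\chi-2\cos\alpha\cos\beta)\big| .
$$

Thus $\cos\chi=2\cos\alpha\cos\beta$.

The constraints say that $\sum w_af(\phi_a)$ equals the angular mean of $f$ for every trigonometric polynomial of degree at most two. Apply this to $\cos(\phi-\chi)+\cos\beta$, which vanishes at $\phi_{1,2}$, and to its product with $\sin\phi$. The result is

$$
w_3+w_4=\frac{P+2R+PR}\Omega,\qquad w_3-w_4=\frac{2P\cos\beta\sin\chi}{\Omega\sin\alpha}.\tag{8}
$$

The fractions $w_{1,2}$ follow from $\alpha\leftrightarrow\beta$, $\chi\to-\chi$. In particular

$$
s_{34}=Q^2R/\Omega,\qquad s_{12}=Q^2P/\Omega,\qquad \prod_aw_a=\frac{PR}{16\,\Omega^2\sin^2\alpha\sin^2\beta}.\tag{9}
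$$

All energies are positive precisely when $PR>0$. The $\sqrt c$ term at NLO is then

$$
G_4^{\rm tree}=\Big(\frac{\alpha_s}{2\pi}\Big)^2K\sqrt c,\tag{10}
$$

$$
\boxed{K=\frac2{3\pi}\,\mathrm{f.p.}\!\int d\mu_4\,T_4=\frac{16}3\,\mathrm{f.p.}\!\int\frac{d\alpha\,d\beta\,\sqrt{PR}\;\overline T_4}{\Omega^2\sin^2\alpha\,\sin^2\beta\,\sin\chi}}\tag{11}
$$

The last integral runs over $0<\alpha,\beta<\pi/2$ with $PR>0$ and $2\cos\alpha\cos\beta<1$. Here $\overline T_4$ is the four-parton matrix element [9], summed over channels and averaged over the signs of $\alpha,\beta,\chi$. The finite part, f.p., is defined and justified in Section 3.3.

## 3 SCET Factorization Theorem

### 3.1 Measurement decomposition

Consider $n$ separated jets accompanied by soft radiation. Let $\perp$ denote the direction normal to the plane. For jet $i$, with energy $E_i$ and normal momentum $p_{i\perp}$,

$$
\sum_{a\in i}\frac{p_{a\perp}^2}{E_a}=\frac{p_{i\perp}^2}{E_i}+\sum_{a\in i}\frac{(p_{a\perp}-E_ap_{i\perp}/E_i)^2}{E_a}.
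$$

The last sum involves only momenta relative to the jet axis. Multiplying by $4/Q$ and adding the soft particles gives

$$
v=4|\xi|^2+\sum_iv_i+v_s,\qquad v_s=\frac4Q\sum_{\rm soft}\frac{k_\perp^2}{k^0}.
$$

All terms are of order $c$ when the jet axes tilt by $\mathcal O(\sqrt c)$, the jet masses squared are $\mathcal O(Q^2c)$, and soft momenta are $\mathcal O(Qc)$.

The constraints on $\xi\sim\sqrt c$ receive only $\mathcal O(c)$ corrections from soft recoil and jet substructure. The same holds for the constraints in $d\mu_n$. The tilt is negligible in the hard amplitude and in the Wilson-line directions. The integral over $\xi$ therefore decouples.

### 3.2 The factorization theorem

After the standard decoupling of soft and collinear fields, we take the Laplace transform in $v$. The $\xi$ integral is Gaussian, and we find

$$
\boxed{\int dG_n(v)\,e^{-\nu v}=\frac23\,(4\pi\nu)^{-p}\sum_{\rm channels}\mathrm{f.p.}\!\int d\mu_n\;\mathrm{tr}\Big[\mathbf H_n\,\tilde{\mathbf s}(L_S)\prod_{i=1}^n\tilde j_i(L_i)\Big]}\tag{12}
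$$

with

$$
L_S=\ln\frac Q{2\nu e^{\gamma_E}\mu},\qquad L_i=\ln\frac{w_iQ^2}{\nu e^{\gamma_E}\mu^2}.
$$

The trace is over color and gluon polarizations. The function $\tilde j_i$ measures $v_i$. The color matrix $\tilde{\mathbf s}$ measures $v_s$ for $n$ coplanar Wilson lines.

For $n=3$ this is the structure found in Ref. [4], with gluon spin retained. For $n=4$ the channels are $q\bar qgg$ and four quarks.

### 3.3 Endpoints of the four-jet integral

The integrand of Eq. (11) behaves as $dw\,w^{-3/2}$ for a soft gluon. It behaves as $d\theta/\theta^2$ when the signed angle $\theta$ between two partons vanishes. We define the finite part by inserting $\prod_aw_a^{s}\prod_{a<b}|\sin\frac12(\phi_a-\phi_b)|^{s}$, integrating at large $\mathrm{Re}\,s$, and continuing to $s=0$.

**Direct derivation at NLO.** The small-$c$ expansion of Eq. (3) is fixed by the poles of $\int d\sigma_4\,\delta^2(\Delta)\,v^s$. A simple pole at $s=-\frac12$ corresponds to a pure $\sqrt c$ term.

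For four partons, the Cauchy–Binet formula and momentum conservation give

$$
\det\Theta=\frac{[\mathbf p_1\cdot(\mathbf p_2\times\mathbf p_3)]^2}{Q^6\,w_1w_2w_3w_4},\qquad v=\frac{4\det\Theta}{\lambda_1\lambda_2}.
$$

Away from unresolved limits, the integral over $\xi$ has poles at $s=-\frac12,-\frac32,\dots$

Near the critical set at most one parton is unresolved. A partition of unity then isolates a single pair, with energy sharing $z$, opening angle $\theta$ and azimuth $\varphi$ measured from the plane of the other two partons. In these variables $v$ equals $z(1-z)\theta^2\sin^2\varphi$ times a smooth positive function. After $\delta^2(\Delta)$ fixes the two Born variables, the integral has the form

$$
\int dz\,d\theta\,d\varphi\;[z(1-z)]^{-1+s}\,\theta^{-1+2s}\,|\sin\varphi|^{2s}\,f_s(z,\theta,\varphi),\tag{13}
$$

with $f_s$ smooth.

The $z$ integral has poles only at integer $s$. The $\theta$ integral could have one at $s=-\frac12$. However, $(\theta,\varphi)$ and $(-\theta,\varphi+\pi)$ describe the same event, so the term of $f_s$ linear in $\theta$ integrates to zero over $\varphi$.

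The only pole between $s=0$ and $s=-1$ thus comes from $\varphi=0,\pi$. It lies at $s=-\frac12$ and is simple. Its residue is the planar integral with the powers $z^{-3/2}$ and $\theta^{-2}$ continued analytically. This establishes Eqs. (10) and (11), with no logarithm multiplying $\sqrt c$.

**Higher orders.** In dimensional regularization the four-jet region is integrated over all of $d\mu_4$, and $\epsilon$ provides the continuation.

The one-loop amplitudes are rational functions of spinor products times transcendental functions of the invariants. The one-loop soft function and the evolution factors depend on angles only through $\sin^2\frac12(\phi_i-\phi_j)$. Each order of the NNLL integrand therefore expands in integer powers of $w$ and $\theta$, times powers of $\ln w$ and $\ln\theta^2$. The measure supplies a further $\sqrt w$.

Half-integer powers of $w$ produce no poles in $\epsilon$, and terms odd in $\theta$ cancel between the two signs. The endpoints thus need no new counterterms, and $G_4$ is renormalization-group invariant by itself.

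### 3.4 Absence of other square-root terms

The three-jet region has its own expansion in $\sqrt c$. Its first-order terms come from operators, Lagrangian insertions and corrections to the measurement.

Each such term either has odd fermion number in one sector, or is odd under a rotation by $\pi$ of one collinear sector about its axis. The leading collinear Lagrangian and $v_i$ are both invariant under this rotation, so these terms vanish. This is the mechanism familiar from dijet event shapes [10].

Five or more jets start at order $c$ by Eq. (5). This completes the derivation of Eq. (1).

## 4 Perturbative Ingredients

We write $a_s=\alpha_s/4\pi$ and expand anomalous dimensions as $\sum_k\gamma_ka_s^{k+1}$. We also define

$$
\mathcal C=\sum_iC_i,\qquad\hat s_{ij}=\sin^2\frac{\phi_i-\phi_j}2,\qquad\boldsymbol\Lambda=\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\ln\hat s_{ij}.
$$

In $d=4-2\epsilon$ dimensions, all $d-3$ directions normal to the plane contribute to $v$.

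### 4.1 Hard function

$\mathbf H_n$ is the outer product of the $\overline{\rm MS}$-subtracted amplitudes, normalized so that $\mathrm{tr}\,\mathbf H_n=(\alpha_s/2\pi)^{n-2}T_n$ at tree level. The one-loop amplitudes are known for three [9] and four [11] partons. The dipole formula [12], which is sufficient at NNLL, becomes

$$
\frac{d\mathbf H_n}{d\ln\mu}=2\sum_i\Big[C_i\Gamma_{\rm cusp}\ln\frac{2w_iQ}\mu+\gamma^i\Big]\mathbf H_n-\Gamma_{\rm cusp}\{\boldsymbol\Lambda,\mathbf H_n\}.\tag{14}
$$

Here $\Gamma_0=4$, $\gamma_0^q=-3C_F$ and $\gamma_0^g=-\beta_0$.

### 4.2 Jet functions

A splitting of mass $m$ gives $v_i=g(\varphi)\,m^2/(w_iQ^2)$, where $g=4\sin^2\varphi$. The bare one-loop inclusive jet function is therefore multiplied by

$$
\langle g^\epsilon\rangle=\frac{\int_0^\pi d\varphi\,\sin^{-2\epsilon}\!\varphi\;g^\epsilon}{\int_0^\pi d\varphi\,\sin^{-2\epsilon}\!\varphi}=\frac{\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}=1-\frac{\pi^2}6\epsilon^2+\dots
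$$

Acting on the pole $4C_i/\epsilon^2$, this shifts the inclusive constant [13] by $-2\pi^2C_i/3$.

The gluon splitting function also contains $(C_A-2T_Fn_f)\,z(1-z)\,\mathcal P\cos2\varphi$. The operator $\mathcal P$ equals $+1$ for polarization in the plane and $-1$ for polarization normal to it. Using $\langle\cos2\varphi\,\ln g\rangle=-1$, we obtain

$$
\begin{aligned}
\tilde j_q&=1+a_sC_F\Big[2L^2-3L+7-\frac{4\pi^2}3\Big],\\
\tilde j_g&=1+a_s\Big[2C_AL^2-\beta_0L+C_A\Big(\frac{67}9-\frac{4\pi^2}3\Big)-\frac{20}9T_Fn_f+\frac{C_A-2T_Fn_f}3\,\mathcal P\Big].
\end{aligned}\tag{15}
$$

For the symmetric three-jet event, $\langle\mathcal P\rangle=3/4$ [7,14]. The constants differ from those of Ref. [4], which uses a four-dimensional, unpolarized azimuthal average. The difference does not affect NLL.

### 4.3 Soft function

Appendix A gives, for arbitrary coplanar directions,

$$
\tilde{\mathbf s}(L)=1+a_s\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\Big[8L^2-8L\ln\hat s_{ij}+\frac{\pi^2}3-4\,\mathrm{Li}_2\Big(1-\frac1{\hat s_{ij}}\Big)\Big].\tag{16}
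$$

### 4.4 Two-loop anomalous dimensions

The jet functions obey $d\ln\tilde j_i/d\ln\mu=-2C_i\Gamma_{\rm cusp}L_i-2\gamma^{J_i}$. Scale independence of Eq. (12) then requires

$$
\frac{d\tilde{\mathbf s}}{d\ln\mu}=2\Big[\mathcal C\,\Gamma_{\rm cusp}L_S+\sum_i(\gamma^{J_i}-\gamma^i)\Big]\tilde{\mathbf s}+\Gamma_{\rm cusp}\{\boldsymbol\Lambda,\tilde{\mathbf s}\}.\tag{17}
$$

Eq. (16) satisfies this with $\gamma_0^{J_i}=\gamma_0^i$, for any number of legs. At two loops, Appendix B gives

$$
\boxed{\gamma_1^{J_i}=\gamma_{1,\rm incl}^{J_i}-C_i\Big[(30\zeta_3+4\pi^2\ln2)\,C_A+\frac{2\pi^2}3\beta_0-\frac43(2\ln2-1)(C_A-2T_Fn_f)\Big]}\tag{18}
$$

Here $\gamma^{J_i}_{1,\rm incl}$ belongs to the inclusive jet function [13]. Equivalent information must enter the leading-power NNLL results of Refs. [5,7]. We have not compared Eq. (18) with their coefficients.

## 5 NNLL Resummation

### 5.1 The resummed cumulant

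Define

$$
S(\mu_1,\mu_2)=-\int_{\mu_1}^{\mu_2}\frac{d\mu}\mu\,\Gamma_{\rm cusp}\ln\frac\mu{\mu_1},\qquad A_\gamma(\mu_1,\mu_2)=-\int_{\mu_1}^{\mu_2}\frac{d\mu}\mu\,\gamma ,
$$

with $A_\Gamma$ the integral of the cusp anomalous dimension.

We evolve the hard function from $\mu_H\sim Q$, and the soft function from $\mu_S\sim Qc$, to $\mu_J\sim Q\sqrt c$. Eqs. (14) and (17) contain the single color matrix $\boldsymbol\Lambda$, so no path ordering is needed. The dependence on $\nu$ is $\nu^{-p-\eta}$ times logarithms, which we write as derivatives with respect to $\eta$ [15]. Inverting the Laplace transform gives

$$
\boxed{\begin{aligned}
G_n(c)={}&\frac23\Big(\frac c{4\pi}\Big)^{p}\sum_{\rm channels}\mathrm{f.p.}\!\int d\mu_n\,\Pi_n\;\mathrm{tr}\Big[e^{t\boldsymbol\Lambda}\mathbf H_n(\mu_H)e^{t\boldsymbol\Lambda}\,\tilde{\mathbf s}(\partial_\eta)\\
&\times\prod_i\tilde j_i\Big(\partial_\eta+\ln\frac{2w_iQ\mu_S}{\mu_J^2}\Big)\Big]\,\frac{e^{-\gamma_E\eta}}{\Gamma(1+p+\eta)}\Big(\frac{cQ}{2\mu_S}\Big)^\eta
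\end{aligned}}\tag{19}
$$

where $\eta=2\mathcal CA_\Gamma(\mu_J,\mu_S)$, $t=A_\Gamma(\mu_H,\mu_S)$, and

$$
\begin{aligned}
\ln\Pi_n={}&2\mathcal C\big[S(\mu_H,\mu_J)+S(\mu_S,\mu_J)\big]-2A_\Gamma(\mu_H,\mu_J)\sum_iC_i\ln\frac{2w_iQ}{\mu_H}\\
&+2\sum_i\big[A_{\gamma^{J_i}}(\mu_J,\mu_S)-A_{\gamma^i}(\mu_H,\mu_S)\big].
\end{aligned}\tag{20}
$$

The couplings in $\tilde j_i$ and $\tilde{\mathbf s}$ are evaluated at $\mu_J$ and $\mu_S$.

NNLL accuracy needs the three-loop cusp and beta function, the two-loop $\gamma^i$ and $\gamma^{J_i}$, and the one-loop functions. All of these are known or given above. The power correction is the case $n=4$, $p=\frac12$, with $\mathcal C=2C_F+2C_A$ or $4C_F$.

### 5.2 Range of validity and matching

Evolution changes the endpoint powers. A soft parton acquires a factor $w^{-2C_iA_\Gamma(\mu_H,\mu_J)}$, and a collinear pair acquires $|\theta|^{4t\,\mathbf T_i\cdot\mathbf T_j}$.

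Subtract the leading soft and collinear powers and integrate them analytically. Since $\mathbf T_i\cdot\mathbf T_j\ge-C_A$, the remainder is bounded by $w^{-1/2-2C_AA_\Gamma(\mu_H,\mu_J)}$ and $|\theta|^{-4C_At}$, up to logarithms. It converges for $4C_At<1$. Eq. (19) therefore has NNLL accuracy at fixed $\alpha_s\ln c$ in this range, and it predicts the corresponding logarithms at every order.

At $Q=m_Z$ the condition requires $\mu_S\gtrsim15$ GeV, which excludes much of the shoulder region. A finite prediction there follows by restricting the subtracted remainder to $w>c$ and $|\theta|>\sqrt c$. This changes each perturbative order only by $\mathcal O(c\ln^kc)$. For $4C_At>1$, however, such terms can compete with $G_4$ after resummation, and we do not control them.

The matched distribution above the shoulder is the fixed-order result plus $[G_3+G_4]_{\rm expanded}-[G_3+G_4]_{\rm resummed}$. Its unresummed part differs from $F(0)$ by $\mathcal O(c\ln^kc)$. With leading-power matching the difference is $\mathcal O(\sqrt c\,\ln^kc)$.

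### 5.3 Fixed-order predictions

Let $B(C)$ be the coefficient of $(\alpha_s/2\pi)^2$. Expanding Eq. (19) at $\mu=Q$ gives, for $c>0$,

$$
B=B(\tfrac34^-)+A(\tfrac34)\Big[\mathcal C\ln^2c+\Big(3C_F+\frac{\beta_0}2\Big)\ln c-\frac{c_H+r}2\Big]-K\sqrt c+\mathcal O(c\ln^2c).\tag{21}
$$

Here $\mathcal C=2C_F+C_A$, $a_sc_H$ is the relative one-loop correction to $\mathrm{tr}\,\mathbf H_3$, and

$$
\begin{aligned}
r={}&\mathcal C\Big[2\ln^23+4\ln^22-4\ln2\ln3+2\,\mathrm{Li}_2(-\tfrac13)-\frac{7\pi^2}6\Big]\\
&+(6C_F+\beta_0)\ln3+14C_F+\frac{277}{36}C_A-\frac{49}{18}T_Fn_f .
\end{aligned}
$$

The logarithms agree with Refs. [1,4,5].

The coefficient $K$ is linear in $n_f$, and Appendix C proves that its slope is strictly positive. The square root is therefore present, and $K$ can vanish for at most one value of $n_f$.

The fit published in Ref. [4] suggests that $K$ is large in QCD. Its non-logarithmic part is $(144+1834c)/(1+22.4c+100c^2)$. At $\sqrt c=0.1,\,0.2,\,0.3$ this equals $131.6,\,105.7,\,80.8$, which is nearly linear in $\sqrt c$ with slope about $-250$. This is only an indication, because $c\ln^2c$ terms also contribute in that range.

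At the next order, with $\ell=\ln4c-2$,

$$
G_4\big|_{\alpha_s^3}=\Big(\frac{\alpha_s}{2\pi}\Big)^3\frac{2\sqrt c}{3\pi}\sum_{\rm channels}\mathrm{f.p.}\!\int d\mu_4\,T_4\Big[-\mathcal C\ell^2+\ell\Big(\sum_i\big(2C_i\ln4w_i+\tfrac12\gamma^i_0\big)-4\langle\boldsymbol\Lambda\rangle\Big)+\mathcal O(\ell^0)\Big].\tag{22}
$$

The average is taken in the tree-level color state. These terms lie in the unresummed remainder of a leading-power NNLL+NNLO prediction.

## 6 Conclusions

The C-parameter shoulder receives contributions from planar isotropic events with any number of jets, and its expansion proceeds in powers of $\sqrt c$. The first correction comes entirely from four hard jets. It factorizes with the same jet functions as the leading term, and Eq. (19) resums both at NNLL.

Two steps remain for phenomenology. One is the numerical integration of Eqs. (11) and (19). The other is the order-$c$ correction, where the subleading three-jet terms meet the five-jet region.

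## Appendix A: One-Loop Soft Function Calculation

Let the gluon have energy $\omega$ and $k_\perp^2=x\omega^2$, so that $v_s=4x\omega/Q$. The measure is

$$
d^{d-1}k=\frac{\pi^{1/2-\epsilon}}{\Gamma(\frac12-\epsilon)}\,\omega^{2-2\epsilon}d\omega\;x^{-1/2-\epsilon}dx\;d\phi .
$$

Expanding each eikonal denominator in a Fourier series gives

$$
\int_0^{2\pi}\!\frac{2\hat s_{ij}\,d\phi}{[1-\sqrt{1-x}\cos(\phi-\phi_i)][1-\sqrt{1-x}\cos(\phi-\phi_j)]}=\frac{4\pi}{\sqrt x\,(1+\varkappa x)},\qquad\varkappa=\frac1{\hat s_{ij}}-1 .
$$

After the $\omega$ integral, the coefficient of $-\mathbf T_i\cdot\mathbf T_j$ in Laplace space is

$$
8a_s\,\frac{\sqrt\pi\,e^{\epsilon\gamma_E}\,\Gamma(-2\epsilon)}{\Gamma(\frac12-\epsilon)}\Big(\frac{4\nu\mu}Q\Big)^{2\epsilon}\int_0^1\frac{x^{-1+\epsilon}dx}{1+\varkappa x}.
$$

The last integral is $1/\epsilon+\ln\hat s_{ij}-\epsilon\,\mathrm{Li}_2(-\varkappa)+\mathcal O(\epsilon^2)$. By the duplication formula, its prefactor is $-(4a_s/\epsilon)\,e^{-2\epsilon L_S}(1+\pi^2\epsilon^2/12+\dots)$. Dropping the poles gives Eq. (16).

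## Appendix B: Two-Loop Anomalous Dimension

We compare our measurement with an inclusive one and add a correction for correlated emission, following the strategy of Refs. [7,16].

### B.1 Reduction to a finite integral

Near leg $i$ our soft measurement is $(2/Q)\sum k^+g(\varphi)$. The measurement $(2/Q)\sum k^+$ has the same hard function and goes with the inclusive jet function. Both are additive, so the logarithm of each soft function is a sum of webs.

The difference of the two logarithms diverges only where the total web momentum $q^-$ becomes large. There the other Wilson lines act as a single line, and the color factor is $C_i$.

Write this difference as $\int^\infty d\ln\bar\mu^2\,\mathcal D$, with $\bar\mu^2=q^-Q/2\nu$ and

$$
\mathcal D=\epsilon\,d_1\,a_s(\bar\mu)+d_2\,a_s^2(\bar\mu)+\dots
$$

The combination $\epsilon a_s+\beta_0a_s^2$ is a total derivative in $\ln\bar\mu^2$ and produces no pole. Hence

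$$
\gamma_1^{J_i}-\gamma^{J_i}_{1,\rm incl}=d_2-\beta_0d_1 .\tag{23}
$$

The one-loop web gives $\epsilon d_1=-(4C_i/\epsilon)(\langle g^\epsilon\rangle-1)$ at leading order in $\epsilon$, so $d_1=2\pi^2C_i/3$.

At two loops, first assign to each web the value $q^+g(\varphi_q)$, where $\varphi_q$ is the azimuth of its total momentum. The azimuthal average then factorizes, with $\langle\ln g\rangle=0$ and $\langle\ln^2g\rangle=\pi^2/3$. Only the running of the coupling $a_s(\sqrt{q^+q^-})$ contributes:

$$
-4C_i\beta_0\int_0^\infty\frac{dx}x\,\ln x\,\big\langle e^{-xg}-e^{-x}\big\rangle=-\frac{2\pi^2}3C_i\beta_0 .
$$

Now restore the true measurement for two partons. Let $k_1^+=uq^+$ and $k_1^-=zq^-$, and let $\phi$ be their relative azimuth. The correction is minus the average of $\ln[u\,g(\varphi)+(1-u)\,g(\varphi+\phi)]$.

Averaging over $\varphi$ uses $\langle\ln4(A\cos^2\varphi+B\sin^2\varphi)\rangle=2\ln(\sqrt A+\sqrt B)$. This turns the logarithm into $\ln(1+h)$, with $h=2\sqrt{u(1-u)}\,|\sin\phi|$. Therefore

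$$
d_2=-C_i\Big(\frac{2\pi^2}3\beta_0+I\Big),\qquad I=\int_0^1\!du\,dz\int_0^\pi\frac{d\phi}\pi\,W\ln(1+h).\tag{24}
$$

Set $q^\pm=1$ and define

$$
X=u+z-2uz,\qquad Y=uz(1-u)(1-z),\qquad m^2=X-2\sqrt Y\cos\phi .
$$

The correlated double-soft matrix elements [17], including the gluon symmetry factor, combine to

$$
W=C_A(4W_2-8W_1+4W_3)+8T_Fn_f(W_1-W_2),
$$

$$
W_1=\frac1{m^2},\qquad W_2=\frac{(u-z)^2}{m^4},\qquad W_3=\frac{(2-X)\cos\phi}{\sqrt Y\,m^2}.
$$

### B.2 Evaluation

Change variables through

$$
1-2z=\cos\xi,\qquad1-2u=\rho\cos\omega,\qquad2\sqrt{u(1-u)}\cos\phi=\rho\sin\omega,\qquad\rho=\sqrt{1-h^2}.
$$

The measure becomes $dh\,d\omega\,\sin\xi\,d\xi/4\pi$, with $0<\xi<\pi$ and $0<\omega<2\pi$. Also $2m^2=1-\rho\cos(\omega-\xi)$.

The angular integrals of $W_1$ and $W_2$ are elementary and give $2/h$ and $2/(3h)-1/3$. For $W_3$ we need

$$
\frac1\pi\int d\xi\,d\omega\,\frac{\rho\sin\omega\,(3+\rho\cos\omega\cos\xi)}{(1-\rho^2\cos^2\omega)(1-\rho\cos(\omega-\xi))}=\frac4h\Big[\sum_{k\ \rm odd}\frac{6\,\varrho^k}k+\sum_{k\ \rm even}\frac{2k\,\varrho^k}{k^2-1}\Big],
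$$

where $\varrho=(1-h)/(1+h)$. This follows from the Fourier series

$$
\frac1{1-\rho\cos\omega}=\frac1h\Big(1+2\sum_{k\ge1}\varrho^{k/2}\cos k\omega\Big),\qquad\frac{\rho\sin\omega}{1-\rho\cos\omega}=2\sum_{k\ge1}\varrho^{k/2}\sin k\omega .
$$

The sums evaluate to $-4/h-16\ln h/h-8h\ln h/(1-h^2)$. Altogether,

$$
I=\int_0^1\!dh\,\ln(1+h)\Big[-\frac{8\beta_0}h-\frac43(C_A-2T_Fn_f)-32C_A\ln h\Big(\frac2h+\frac h{1-h^2}\Big)\Big].
$$

The appearance of $\beta_0$ in the $1/h$ term is a check on the normalization. We use

$$
\int_0^1\frac{\ln h\ln(1+h)}h\,dh=-\frac34\zeta_3,\qquad\int_0^1\frac{h\ln h\ln(1+h)}{1-h^2}\,dh=\frac9{16}\zeta_3-\frac{\pi^2}8\ln2 ,
$$

and find

$$
I=(30\zeta_3+4\pi^2\ln2)\,C_A-\frac{2\pi^2}3\beta_0-\frac43(2\ln2-1)(C_A-2T_Fn_f).
$$

Eqs. (23) and (24) then give Eq. (18).

## Appendix C: Positivity of the $n_f$ Coefficient

### C.1 The integrand

Set $Q=1$. Let partons 1 and 2 be the primary quarks, and let 3 and 4 be the pair from a gluon of momentum $k$. Write $\sigma=s_{34}$, $\tau=s_{12}$ and $t_i=(p_i+k)^2$.

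For a real unit gluon polarization $e$, with $e_i=e\cdot p_i$, the Dirac trace gives

$$
h(e)=\frac{(t_1^2+t_2^2)(t_1t_2-\sigma)}{2t_1^2t_2^2}+\frac{\sigma\tau}{t_1t_2}+2\Big(\frac{e_1}{t_1}-\frac{e_2}{t_2}\Big)^2-\frac{2\sigma(e_1^2+e_2^2)}{t_1t_2}.
$$

The tensor of the decay pair is $2\sigma$ times the projector on the two polarizations orthogonal to $p_3$ and $p_4$. One of these is normal to the plane, and the other is $e=(\cos\alpha,1,0,0)/\sin\alpha$. The $n_f$ term of $T_4$ is thus $C_FT_Fn_f\,\hat h/\sigma$, where $\hat h\ge0$ is the sum of $h(e)$ over the two.

At fixed $P$, Eq. (9) gives $3\tau=1-(3+2P)\sigma$ and $R=P\sigma/\tau$. Define $\sigma_*=(3-P)/(3+P)^2$ and

$$
a=\tau(1+R)=\frac{1-(3-P)\sigma}3,\qquad b=\tau\Big(1-R\,\frac{1+P}{3-P}\Big)=\frac{1-\sigma/\sigma_*}3,\qquad M=a+(3-R)\sigma .
$$

From Eq. (8), with $e$ the in-plane polarization,

$$
t_1t_2=\frac M{3-R},\quad e_1+e_2=\cot\alpha,\quad(e_1-e_2)^2=\frac b{\tau(3-R)},\quad e_1t_2-e_2t_1=(\sigma+\tau)(e_1-e_2).
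$$

Substitution gives

$$
\hat h=\Phi(M)+\frac aM\,\frac{(t_1-t_2)^2}{t_1t_2}+\frac{2\sigma\tau(3-R)}M\;\ge\;\Phi(M)\equiv\frac{a+7b}M-\frac{8b(1+P)\sigma}{M^2}.
$$

In Eq. (11), trade $\beta$ for $x\in(0,1)$. We take $\sigma=\sigma_*x$ for $P>0$ and $\sigma=x/(3-P)$ for $P<0$. Let $\langle\cdot\rangle$ denote the average with weight $dx/(\pi\sqrt{x(1-x)})$. The coefficient of $C_FT_Fn_f$ in $K$ becomes

$$
K_f=\frac{16\pi}9\,\mathrm{f.p.}\!\int_0^{\pi/2}\!\frac{\mathcal N(\alpha)\,d\alpha}{\sin^2\alpha},\qquad\mathcal N=\frac4{3(3+|P|)}\Big\langle\frac{\hat h}{(1-R/3)^{3/2}\sqrt U}\Big\rangle ,
$$

with $U=a/\tau$ for $P>0$ and $U=b/\tau$ for $P<0$.

At $\alpha=0$ we have $\hat h=8-7x$, so $\mathcal N=1+\mathcal O(\alpha^2)$. The finite part of $\int_0^{\pi/2}d\alpha/\sin^2\alpha$ is zero. It therefore suffices to show that $\mathcal N>1$.

We will use three averages. With $J=1+(\varrho^2-1)x$,

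$$
\Big\langle\frac{1-x}J\Big\rangle=\frac1{1+\varrho},\qquad\Big\langle\frac xJ\Big\rangle=\frac1{\varrho(1+\varrho)},\qquad\Big\langle\frac{x(1-x)}{J^2}\Big\rangle=\frac1{2\varrho(1+\varrho)^2}.
$$

### C.2 The range $0<P<3$

Here $0<R<(3-P)/(1+P)$ and $(1-R/3)^3(1+R)\le1$, so we need only $\langle\hat h\rangle>\frac34(3+P)$.

Let $M_0=a+3\sigma\ge M$, $q=(1+P)\sigma/M$ and $q_0=(1+P)\sigma/M_0$. Then

$$
\Phi(M)-\Phi(M_0)=\Big(\frac1M-\frac1{M_0}\Big)\big[a+7b-8b(q+q_0)\big].
$$

The square bracket is non-negative in both of the following cases.

- If $R\le1$, the identity $M-2(1+P)\sigma=(\sigma+\tau)(1-R)$ gives $q_0\le q\le\frac12$. Also $a\ge b$.
- If $R>1$, then $P<1$, so $q_0\le\frac12$ and $q\le(1+P)/(3-R+P)\le3/(2(3-R))$. Since $b\le\tau(3-R)/3$, we get $8bq\le3b+a$.

Hence $\hat h\ge\Phi(M_0)$. Now $3M_0=J$ with $\varrho=\sqrt{3(9+P)}/(3+P)$, and averaging gives

$$
\frac92-\langle\Phi(M_0)\rangle=\sigma_*\Big[\frac9{\varrho(1+\varrho)}+\frac{7(6+P)}{2(1+\varrho)^2}+\frac{12(1+P)}{\varrho(1+\varrho)^2}\Big].
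$$

Because $\varrho\ge(15+P)/(3(3+P))$, the right side is at most

$$
(3-P)\Big[\frac{81(9+5P+P^2)}{4(15+P)(6+P)^2}+\frac{63}{32(6+P)}\Big]<\frac34(3-P).
$$

The last inequality is equivalent to $1458+621P-63P^2+24P^3>0$, which holds on $[0,3]$. Thus $\mathcal N>1$.

### C.3 The range $-1<P<0$

Write $p=-P$ and $r=-R$, both in $(0,1)$. Then $1\le U\le1+r/3$ and $3\sigma\le M\le M_1\equiv a+4\sigma$.

The function $7/M-8(1-p)\sigma/M^2$ is positive and decreasing for $M\ge3\sigma$. Also $\tau(1+r/3)^{-3/2}\ge a+p\sigma/2$ and $(1+r/3)^{-2}>\frac12$. The quantity averaged in $\mathcal N$ is therefore at least

$$
\frac a{2M_1}+\Big(a+\frac{p\sigma}2\Big)\Big(\frac7{M_1}-\frac{8(1-p)\sigma}{M_1^2}\Big)\ge\frac{15a+p(5+2p)\sigma}{2M_1}-\frac{8(1-p)a\sigma}{M_1^2},
$$

where we used $\sigma/M_1\le\frac14$.

Now $3M_1=J$ with $\varrho^2=12/(3+p)$, so $\sqrt3\le\varrho\le2-p/4$. The average of the right side is

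$$
\frac{15}{2(1+\varrho)}+\frac{p(5+2p)\varrho}{8(1+\varrho)}-\frac{(1-p)\varrho}{(1+\varrho)^2}\;\ge\;\frac52+\frac{5p}{24}+\frac{25p}{64}-\frac{1-p}4\;>\;\frac34(3+p).
$$

So $\mathcal N>1$ in this range too, and $K_f>0$.

## References

1. S. Catani and B. R. Webber, JHEP 10 (1997) 005, hep-ph/9710333.
2. A. Bhattacharya, M. D. Schwartz and X. Zhang, Phys. Rev. D 106 (2022) 074011, arXiv:2205.05702.
3. A. Bhattacharya, J. K. L. Michel, M. D. Schwartz, I. W. Stewart and X. Zhang, JHEP 11 (2023) 080, arXiv:2306.08033.
4. M. D. Schwartz, arXiv:2601.02484.
5. U. G. Aglietti, G. Ferrera, W.-L. Ju and J. Miao, arXiv:2612.11520.
6. A. Banfi, Yu. L. Dokshitzer, G. Marchesini and G. Zanderighi, hep-ph/0104162.
7. L. Arpino, A. Banfi and B. K. El-Menoufi, arXiv:1912.09341.
8. J. J. Benedetto and M. Fickus, Adv. Comput. Math. 18 (2003) 357.
9. R. K. Ellis, D. A. Ross and A. E. Terrano, Nucl. Phys. B 178 (1981) 421.
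10. I. Feige, D. W. Kolodrubetz, I. Moult and I. W. Stewart, arXiv:1703.03411.
11. Z. Bern, L. J. Dixon and D. A. Kosower, hep-ph/9708239; Z. Bern, L. J. Dixon, D. A. Kosower and S. Weinzierl, hep-ph/9610370.
12. T. Becher and M. Neubert, arXiv:0903.1126.
13. T. Becher and M. Neubert, hep-ph/0603140; T. Becher and G. Bell, arXiv:1008.1936.
14. H. A. Olsen, P. Osland and I. Øverbø, Phys. Lett. B 89 (1980) 221.
15. T. Becher and M. D. Schwartz, arXiv:0803.0342.
16. G. Bell, R. Rahn and J. Talbert, arXiv:1805.12414; C. W. Bauer, A. V. Manohar and P. F. Monni, arXiv:2012.09213.
17. S. Catani and M. Grazzini, Nucl. Phys. B 570 (2000) 287, hep-ph/9908523.
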